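\documentclass[12pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{bem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\heat}{\square}

\title{Bianchi-convexity and the singularities\\ of the hypersymplectic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We adapt Beitz's notion of Bianchi-convexity to the hypersymplectic flow and obtain a
$C^0$-estimate for the matrix of wedge products, valid for all initial data on a compact
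4-manifold. We deduce that the flow has no singularities of Type I, and that it exists as
long as the evolving forms remain bounded.
\end{abstract}

\section*{Introduction}

In a maximum principle for a system, convexity serves to give a sign to the terms which are
quadratic in the first derivatives. If these derivatives obey an algebraic identity, the sign
is only needed where the identity holds. Beitz \cite{Be} used this observation, with the
second Bianchi identity, to generalize Hamilton's maximum principle for the Ricci flow
\cite{Ha1}. In this paper we apply it to a flow in symplectic topology.
\medskip

A \textit{hypersymplectic structure} on a compact 4-manifold $X$ is a triple
$\omega=(\omega_1,\omega_2,\omega_3)$ of closed 2-forms, all of whose non-trivial linear
combinations are symplectic. It determines a metric $g$ with volume form $\mu$ and a positive
definite matrix $Q_{ij}=\omega_i\wedge\omega_j/2\mu$ of determinant one. The
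\textit{hypersymplectic flow} of Fine and Yao \cite{FY1} is the equation
\begin{align}\label{flow}
\partial_t\omega=d\tau,\qquad \tau:=Q\,d^*(Q^{-1}\omega),
\end{align}
a reduction of the Laplacian flow of closed $G_2$-structures \cite{Br,BX,LW}. It was designed
to prove Donaldson's conjecture \cite{Do} that $\omega$ can be deformed to a hyperk\"ahler
triple. A proof of that conjecture has recently been announced \cite{OA}. The existence of
some deformation does not decide the main question about \eqref{flow}, namely whether it can
become singular in finite time.

Write $\Theta:=\tr(Q^{-1}\langle\tau,\tau\rangle)$. Up to a negative factor, this is the scalar
curvature of the associated $G_2$-structure. Fine and Yao showed that the flow extends as long
as $\Theta$ is bounded \cite{FY1}. In \cite{FY2} they weakened this to an integral bound, and
proved long-time existence when $Q$ is initially $C^0$-close to the identity. Convergence was
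proved for certain $T^3$-invariant data \cite{HWY,FHY} and for data of K\"ahler type
\cite{PS}. For general data, the estimates for $Q$ in \cite{FY1,FY2} depend on a bound for
$\Theta$.
\medskip

The matrix $Q$ evolves by a harmonic map flow with a forcing term. This term is quadratic in
$dQ$ and has no sign, so convex sets of matrices need not be preserved. However, in a suitable
frame the torsion $\tau$ becomes a triple $(\xi_1,\xi_2,\xi_3)$ of 1-forms with
\begin{align*}
J_1\xi_1+J_2\xi_2+J_3\xi_3=0,
\end{align*}
where the $J_i$ are anticommuting complex structures. This relation takes over the role of the
second Bianchi identity. It improves a constant from $\frac43$ to exactly $1$, which is what
the maximum principle requires.

\begin{thmA}
Along the hypersymplectic flow on a compact 4-manifold, $\max_X v^tQv$ is non-increasing for
each $v\in\R^3$. In particular, if $Q\le\Lambda I$ initially, then
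$\Lambda^{-2}I\le Q\le\Lambda I$ for as long as the flow exists.
\end{thmA}

A singularity at a finite time $T$ is of \textit{Type I} if $(T-t)\Theta$ is bounded. This is
weaker than asking for a Type I bound on the full curvature tensor of the $G_2$-structure. Our
main result excludes such singularities, with a little room to spare.

\begin{thmB}
The hyp\-er\-sym\-plec\-tic flow on a compact 4-manifold has no singularities of Type I. More
precisely, if the maximal existence time $T$ is finite, then
\begin{align*}
\limsup_{t\nearrow T}\ \frac{(T-t)\max_X\Theta(\cdot,t)}
{\big(\log\log\frac1{T-t}\big)^{1/3}}=\infty .
\end{align*}
\end{thmB}

The first assertion is the analogue of Wang's theorem for the symplectic mean curvature flow
\cite{Wa}. Our second application makes no assumption on the blow-up rate, and replaces the
torsion bound of \cite{FY1} by a bound which involves no derivatives.

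\begin{thmC}
Let $\omega(t)$, $t\in[0,T)$, $T<\infty$, be a hypersymplectic flow on a compact 4-manifold.
If the forms $\omega_i(t)$ are uniformly bounded with respect to some fixed metric, then the
flow extends beyond $T$.
\end{thmC}

None of these theorems assumes symmetry or smallness. We do not prove long-time existence in
general: singularities at which the forms are unbounded and the torsion blows up faster than
the rate in Theorem B are not excluded.
\medskip

Section 1 collects the evolution equations and the Bianchi identity for the torsion. In
Section 2 we introduce Bianchi-convex functions and prove Theorem A, together with a strict
version of it. Sections 3 and 4 contain the proofs of Theorems B and C.

\section{Preliminaries}

In this section we describe the first derivatives of a hypersymplectic structure in algebraic
terms and state the results of Fine and Yao on which we rely. Throughout, $X$ is a compact
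connected 4-manifold without boundary.

\subsection{The Bianchi identity for the torsion}

Let $\mathcal P$ be the set of positive definite symmetric $3\times3$-matrices of determinant
one. For a hypersymplectic structure $\omega$, the volume form $\mu$ is fixed by requiring
$Q\in\mathcal P$. Up to a sign depending on the order of the $\omega_i$, the metric is given by
\begin{align}\label{metric}
g(u,v)\,\mu=\frac16\sum_{i,j,k}\epsilon^{ijk}\,
\iota_u\omega_i\wedge\iota_v\omega_j\wedge\omega_k ,
\end{align}
and the $\omega_i$ are self-dual \cite[Section 2.1]{FY1}. Since they are closed,
$\tau=*(dQ\,Q^{-1}\wedge\omega)$.

\begin{deff}
An \textit{algebraic derivative} consists of a 4-dimensional Euclidean space $V$, three
anticommuting orthogonal complex structures $J_1,J_2,J_3$ on $V$, and a symmetric trace-free
$3\times3$-matrix $A$ with entries in $V$. Its \textit{torsion} is the triple
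$\xi_i:=\sum_jJ_jA_{ij}$. We write $|A|^2=\sum_{i,j}|A_{ij}|^2$ and
$|\xi|^2=\sum_i|\xi_i|^2$.
\end{deff}

At a point $x\in X$, choose $P\in SL(3,\R)$ with $Q=PP^t$. The forms $\sigma:=P^{-1}\omega$ are
self-dual and orthogonal, with $|\sigma_i|^2=2$. Hence $J_i\alpha:=*(\alpha\wedge\sigma_i)$
and $A:=P^{-1}dQ\,(P^t)^{-1}$ define an algebraic derivative on $V=T_x^*X$. We have
$\tau=P\xi$, and therefore
\begin{align*}
\Theta=|\xi|^2,\qquad E:=\tr\langle Q^{-1}dQ,Q^{-1}dQ\rangle=|A|^2 .
\end{align*}

\begin{lem}\label{bianchi}
The torsion of an algebraic derivative satisfies $\sum_iJ_i\xi_i=0$. Moreover,
\begin{align}\label{bianchiineq}
|\xi_i|^2-\tfrac13|\xi|^2\le\tfrac12|\xi_i|^2
\qquad\text{and}\qquad |\xi_i|^2\le3\sum_j|A_{ij}|^2
\end{align}
for each $i$. In particular, $\Theta\le3E$.
\end{lem}

\begin{proof}
In $\sum_{i,j}J_iJ_jA_{ij}$ the terms with $i\ne j$ cancel in pairs, and the others add up to
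$-\tr A=0$. Thus $|\xi_1|^2\le2|\xi_2|^2+2|\xi_3|^2$, that is $|\xi|^2\ge\frac32|\xi_1|^2$.
This is the first inequality for $i=1$, and the other cases are the same. The second one is
the Cauchy--Schwarz inequality.
\end{proof}

The identity itself is not new. It expresses that the torsion 2-form of a closed
$G_2$-structure lies in $\mathfrak g_2$, see \cite{Br}.

\subsection{The evolution equations}

Let $\omega(t)$, $t\in[0,T)$, solve \eqref{flow}, and put $\heat:=\partial_t-\Delta_{g_t}$,
where $\Delta$ is the trace of the Hessian. For constant $P\in SL(3,\R)$, the triple
$P\omega(t)$ is again a solution. It has the same $g$, $E$ and $\Theta$, and its matrix is
$PQP^t$.

\begin{lem}[{\cite{FY1}, see \cite[Section 3.1]{FY2}}]
With a universal constant $C$,
\begin{align}
\heat Q&=\langle\tau,\tau\rangle-\tfrac13\Theta\,Q-\langle dQ\,Q^{-1},dQ\rangle,
\label{evolQ}\\
\heat E&\le-\tfrac1{16}E^2+C(\tr Q)^{19}\,\Theta E,\label{evolE}\\
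\partial_tg+2\Ric&\ge-\Theta\,g.\label{evolg}
\end{align}
\end{lem}

Here \eqref{evolg} results from the evolution equation of $g$ by discarding positive
semidefinite terms.

\begin{thm}[{\cite[Theorem 1.3]{FY1}}]\label{FY}
If $T<\infty$ and $\Theta$ is bounded on $X\times[0,T)$, then the flow extends beyond $T$.
\end{thm}

We will also use the well-known formula
\begin{align}\label{evolmu}
\partial_t\mu=\tfrac13\Theta\,\mu,\qquad\text{so that}\qquad 0\le\partial_t\mu\le E\mu .
\end{align}
To see it, put $\beta=Q^{-1}\omega$, so that $d\beta=*Q^{-1}\tau$. Differentiating
$2Q_{ij}\mu=\omega_i\wedge\omega_j$ and contracting with $Q^{-1}$ gives
$3\partial_t\mu=d(\sum_i\tau_i\wedge\beta_i)+\Theta\mu$. The 3-form
$\sum_i\tau_i\wedge\beta_i$ vanishes by Lemma \ref{bianchi}.
\medskip

For $s\le t$, let $H_{s,t}u$ be the value at time $t$ of the solution of the heat equation
which equals $u$ at time $s$. For fixed $x$, the map $u\mapsto H_{s,t}u(x)$ is integration
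against a probability measure, and $H_{s,t}H_{s',s}=H_{s',t}$. We write $u_s=u(\cdot,s)$. If
$\heat u=0$, the Bochner formula gives
\begin{align}\label{bochner}
\heat|\nabla u|^2\le-(\partial_tg+2\Ric)(\nabla u,\nabla u),\qquad
\heat\frac{|\nabla u|^2}{u}\le-\frac{(\partial_tg+2\Ric)(\nabla u,\nabla u)}{u},
\end{align}
the latter provided that $u>0$.

\section{Bianchi-convex functions}

We now define the substitute for convexity which is suited to \eqref{evolQ}, and give two
families of examples. The first one yields Theorem A. The second one yields strict
subsolutions of the heat equation, on which the rest of the paper is based.

\subsection{The definition and the maximum principle}

For an algebraic derivative $A$, define the symmetric matrix
\begin{align*}
N(A)_{ij}:=\langle\xi_i,\xi_j\rangle-\tfrac13|\xi|^2\delta_{ij}
-\sum_k\langle A_{ik},A_{kj}\rangle ,
\end{align*}
and let $A^1,\dots,A^4$ be the components of $A$ in an orthonormal basis of $V$. For a smooth
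function $\varphi$ of positive definite matrices, $P\in SL(3,\R)$ and $Q=PP^t$, set
\begin{align*}
b_\varphi(P,A):=\sum_{a=1}^4D^2\varphi_Q(PA^aP^t,PA^aP^t)-D\varphi_Q\big(PN(A)P^t\big).
\end{align*}
For $R\in SO(3)$, this expression is unchanged if $(P,J,A)$ is replaced by
$(PR,R^tJ,R^tAR)$. By \eqref{evolQ} and the chain rule,
\begin{align}\label{chain}
\heat\,\varphi(Q)=-b_\varphi(P,A)
\end{align}
along the flow.

\begin{deff}
The function $\varphi$ is \textit{Bianchi-convex} if $b_\varphi(P,A)\ge0$ for all $P$ and all
algebraic derivatives $A$ with $D\varphi_Q(PA^aP^t)=0$ for $a=1,\dots,4$.
\end{deff}

As in \cite{Be}, this is a condition on a sum over a tuple of vectors tangent to a level set,
and no sign is asked of the individual terms. The difference is that the forcing term, being
quadratic in $A$, is part of the sum.

\begin{lem}\label{MP}
If $\varphi$ is Bianchi-convex, then $\max_X\varphi(Q)$ is non-increasing along the flow.
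\end{lem}

\begin{proof}
Let $s<t_1<T$ and $\varepsilon>0$. By \eqref{chain}, $\heat(\varphi(Q)-\varepsilon t)<0$ at each
spatial critical point. Hence the maximum of $\varphi(Q)-\varepsilon t$ on $X\times[s,t_1]$ is
attained at time $s$. Now let $\varepsilon\to0$.
\end{proof}

\begin{prop}\label{linear}
For each $v\in\R^3$, the function $\varphi(Q)=v^tQv$ is Bianchi-convex.
\end{prop}

\begin{proof}
We may assume that $v\ne0$ and, after scaling $v$ and rotating, that $P^tv=e_1$. The condition
on $A$ then reads $A_{11}=0$. Thus $\xi_1=J_2A_{12}+J_3A_{13}$, and \eqref{bianchiineq} gives
\begin{align*}
b_\varphi=|A_{12}|^2+|A_{13}|^2-\big(|\xi_1|^2-\tfrac13|\xi|^2\big)
\ge|A_{12}|^2+|A_{13}|^2-\tfrac12|J_2A_{12}+J_3A_{13}|^2\ge0 .
\end{align*}
\end{proof}

Lemma \ref{MP} and Proposition \ref{linear} prove the first assertion of Theorem A. The upper
bound for $Q$ follows at once, and the lower bound follows from $\det Q=1$.

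\begin{bem}
Without the Bianchi identity, one only has
$|\xi_1|^2-\frac13|\xi|^2\le\frac43(|A_{12}|^2+|A_{13}|^2)$ in this proof. Geodesic convexity
in the symmetric space $\mathcal P$ does not suffice either. The sublevel sets of
$\varphi(Q)=e_1^tQ^{-1}e_1$ are horoballs, but for $P=I$ and
$A=\operatorname{diag}(0,a,-a)$ one finds $b_\varphi=-\frac23|a|^2$.
\end{bem}

\subsection{Strict Bianchi-convexity}

High powers of $Q$ approximate its largest eigenvalue and satisfy a strict inequality, even
for derivatives which are not tangent to the level sets.

\begin{prop}\label{strict}
Let $Q=PP^t\in\mathcal P$ have eigenvalues $q_1\ge q_2\ge q_3$, let $p\ge2+q_1/q_3$ be an
integer, and let $\varphi(Q)=\tr Q^p$. Then $b_\varphi(P,A)\ge q_3^p|A|^2$ for every algebraic
derivative $A$.
\end{prop}

\begin{proof}
Since $\varphi$ is invariant under conjugation, we may assume that
$P=\operatorname{diag}(\sqrt{q_i})$. Put $w_i=q_i^p$, $\delta=q_3/q_1$ and
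$a_{ij}=|A_{ij}|^2$. Differentiating $\tr Q^p$ twice gives
\begin{align}\label{bphi}
\frac{b_\varphi}{p}=p\sum_iw_ia_{ii}
+\sum_{i<j}\Big(w_i+w_j+2\sum_{m=1}^{p-1}q_i^mq_j^{p-m}\Big)a_{ij}-W,
\end{align}
where
\begin{align*}
W=\sum_iw_i\big(|\xi_i|^2-\tfrac13|\xi|^2\big)
=(w_1-w_2)\big(|\xi_1|^2-\tfrac13|\xi|^2\big)
+(w_2-w_3)\big(\tfrac13|\xi|^2-|\xi_3|^2\big).
\end{align*}
By \eqref{bianchiineq}, Young's inequality and $\delta\le1$,
\begin{align*}
|\xi_1|^2-\tfrac13|\xi|^2&\le\tfrac12\big(|A_{11}|+|A_{12}|+|A_{13}|\big)^2
\le\delta^{-1}a_{11}+(1+\delta)(a_{12}+a_{13}),\\
\tfrac13|\xi|^2-|\xi_3|^2&\le\tfrac13\big(|\xi_1|^2+|\xi_2|^2\big)
\le a_{11}+a_{22}+2a_{12}+a_{13}+a_{23}.
\end{align*}
Consequently,
\begin{align*}
W\le(1+\delta^{-1})w_1a_{11}+w_2a_{22}+(w_1+w_2+\delta w_1)a_{12}
+(1+\delta)w_1a_{13}+w_2a_{23}.
\end{align*}
In \eqref{bphi}, the terms with $m=p-1$ contribute at least $2\delta w_1$ to the coefficients of
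$a_{12}$ and $a_{13}$. Moreover, $\delta w_1\ge w_3$ and $p\ge2+\delta^{-1}$. After subtracting
the bound for $W$, each $a_{ij}$ with $i\le j$ therefore has a coefficient of at least $w_3$.
Hence $b_\varphi\ge\frac p2w_3|A|^2\ge w_3|A|^2$.
\end{proof}

From now on we fix $\Lambda\ge1$ such that $Q\le\Lambda I$ at time $0$.

\begin{kor}\label{Phi}
There is a constant $C=C(\Lambda)$ with the following property. For each $Q_0\in\mathcal P$
with $Q_0\le\Lambda I$, there is a smooth function $\Phi=\Phi_{Q_0}$ on $X\times[0,T)$ with
\begin{align}\label{Phiprop}
\heat\Phi\le-\Phi E,\qquad1\le\Phi\le C,\qquad\Phi-1\le C|Q-Q_0|,\qquad
|\nabla\Phi|^2\le CE .
\end{align}
Moreover, for all $t\in[0,T)$,
\begin{align}\label{kato}
\int_0^tH_{s,t}E_s\,ds\le C\quad\text{on }X.
\end{align}
\end{kor}

\begin{proof}
The flow $Q_0^{-1/2}\omega(t)$ has the matrix $\tilde Q=Q_0^{-1/2}QQ_0^{-1/2}$. By Theorem A,
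its eigenvalues lie in $[\Lambda^{-3},\Lambda^3]$. Choose an integer $p\ge2+\Lambda^6$ and put
\begin{align*}
\Phi:=\exp\big(\Lambda^{3p}(\tr\tilde Q^p-3)\big).
\end{align*}
Then $\heat\Phi\le-\Phi E$ by \eqref{chain} and Proposition \ref{strict}. We have $\Phi\ge1$
because $\det\tilde Q=1$. The other bounds hold because $\Phi$ is a smooth function of
$(Q,Q_0)$ on a compact set and equals $1$ for $Q=Q_0$. Finally, $\heat\Phi\le-E$ and Duhamel's
formula give $\int_0^tH_{s,t}E_s\,ds\le H_{0,t}\Phi(\cdot,0)\le C$.
\end{proof}

\section{Type I singularities}

The aim of this section is the following result, which contains Theorem B. For $T<\infty$ we
put $\lambda(t):=\big(\log\log(16+\frac1{T-t})\big)^{1/3}\ge1$.

\begin{thm}\label{typeI}
Let $\omega(t)$, $t\in[0,T)$, $T<\infty$, be a hypersymplectic flow on $X$. Suppose that
\begin{align*}
\max_X\Theta(\cdot,t)\le\frac{c\,\lambda(t)}{T-t}+\gamma(t)
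\end{align*}
for some $c>0$ and some continuous integrable function $\gamma\ge0$ on $[0,T)$. Then the flow
extends beyond $T$.
\end{thm}

Set $f:=C_1E$. By Theorem A, Lemma \ref{bianchi}, \eqref{evolE}, \eqref{evolg} and
\eqref{kato}, we can choose $C_1$ and $B$, depending only on $\Lambda$, such that
\begin{align}\label{system}
\heat f\le f^2,\qquad\partial_tg+2\Ric\ge-fg,\qquad\int_0^tH_{s,t}f_s\,ds\le B .
\end{align}
The next proposition uses nothing but \eqref{system}. In particular, it requires neither
curvature bounds nor non-collapsing.

\begin{prop}\label{quant}
Let $K\ge1$ and $0<t_1<T$, and suppose that
\begin{align}\label{K}
f\le\frac K{T-t}\quad\text{on }X\times[0,t_1].
\end{align}
Then $f(\cdot,t_1)\le\frac{2K}T\,2^{\,4B\exp(C_0K^{5/2})}$, where $C_0:=322^2$.
\end{prop}

For the proof we need two lemmas, in both of which \eqref{K} is assumed. They concern the sets
\begin{align*}
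Z_s:=\Big\{y\in X\ \Big|\ f(y,s)\ge\frac1{16(T-s)}\Big\}.
\end{align*}
The first lemma says that the heat kernel based at a point where $f$ is large stays near
$Z_s$. It plays the role which Perelman's pseudolocality theorem \cite{Pe} has in the study of
Type I Ricci flows by Enders, M\"uller and Topping \cite{EMT}.

\begin{lem}\label{pseudo}
Let $0\le s<t_1$ and $f(x,t_1)>\frac1{8(T-s)}$. Then $Z_s$ is non-empty, and the
$g_s$-distance $d$ from $Z_s$ satisfies
\begin{align*}
H_{s,t_1}d\,(x)\le160K^{3/4}\sqrt{T-s}.
\end{align*}
\end{lem}

\begin{proof}
After a parabolic rescaling, $T-s=1$. If $Z_s$ were empty, comparison with
$\frac1{16}+\frac{t-s}{32}$ would give $f(x,t_1)\le\frac18$. Hence $Z_s\ne\emptyset$.

Put $\rho=1-\frac1{2K}$, $s_k=T-\rho^k$ and $h_k=s_{k+1}-s_k=\frac{\rho^k}{2K}$. Let $m$ be the
first index with $s_m\ge t_1$, and replace $s_m$ by $t_1$, leaving the $h_k$ unchanged. Since
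$\rho\ge\frac12$, \eqref{K} gives $f\le1/h_k$ on $[s_k,s_{k+1}]$. Define
\begin{align*}
\ell_k:=1+\sum_{j<k}h_j\le2,\qquad L_k:=12+2\log(1/h_k).
\end{align*}
Starting from $v_0=d$, define Lipschitz functions
\begin{align*}
v_{k+1}:=\big(H_{s_k,s_{k+1}}v_k-L_k\sqrt{h_k}\big)_+ .
\end{align*}
We claim that, at time $s_k$,
\begin{align}\label{induction}
|\nabla v_k|^2\le\ell_k\quad\text{a.e.},\qquad f\le\ell_k/16\quad\text{on }\{v_k>0\}.
\end{align}
This is clear for $k=0$. Assume it for some $k<m$, and write $h=h_k$, $\theta=t-s_k$ and
$u=H_{s_k,t}v_k$ for $t\in[s_k,s_{k+1}]$. By \eqref{bochner},
$\heat|\nabla u|^2\le f|\nabla u|^2$, so that $|\nabla u|^2\le2\exp(1)<6$. Here and below, the
maximum principle for $|\nabla u|^2$ is justified by approximating $v_k$ by smooth functions
with almost the same Lipschitz constant. It follows that
\begin{align*}
b:=\exp\Big(\frac{8\theta}h-\frac u{\sqrt h}\Big)\qquad\text{satisfies}\qquad
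\heat b=\frac{8-|\nabla u|^2}h\,b\ge\frac{2b}h .
\end{align*}

Let $\alpha:=\frac{\ell_k}{16}+\frac\theta{32}\le\frac18$. Then $\alpha'\ge\alpha^2$, and hence
$\heat(f-\alpha)\le(f+\alpha)(f-\alpha)$, where $0\le f+\alpha\le2/h$. At time $s_k$ we have
$f-\alpha\le b/h$: on $\{v_k>0\}$ the left side is non-positive, and on $\{v_k=0\}$ we have
$b=1$. By the comparison principle,
\begin{align*}
f\le\alpha+b/h .
\end{align*}
This in turn gives $\heat|\nabla u|^2\le\frac34+6b/h\le\heat(\frac34\theta+3b)$, so that
\begin{align*}
|\nabla u|^2\le\ell_k+\tfrac34\theta+3b .
\end{align*}
On $\{v_{k+1}>0\}$ we have $b(\cdot,s_{k+1})\le\exp(8-L_k)\le h^2/32$. The last two estimates
thus prove \eqref{induction} for $k+1$.

Since $f(x,t_1)>\frac18$, \eqref{induction} forces $v_m(x)=0$. On the other hand,
$v_m\ge H_{s,t_1}d-\sum_kL_k\sqrt{h_k}$ by construction. Using $\log(1/h)\le4h^{-1/4}$ and
$1-\rho^{1/4}\ge\frac1{8K}$, we conclude that
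\begin{align*}
H_{s,t_1}d\,(x)\le20\sum_{k\ge0}h_k^{1/4}=\frac{20\,(2K)^{-1/4}}{1-\rho^{1/4}}\le160K^{3/4}.
\end{align*}
\end{proof}

The second lemma shows that every point near $Z_s$ receives a definite amount of $f$ from its
recent past. It rests on Hamilton's gradient estimate \cite{Ha2}.

\begin{lem}\label{harnack}
Let $s\le t_1$ with $h:=\frac{T-s}K\le s$, and let $s'\in[s-h,s-\frac h2]$. If $y$ has
$g_s$-distance at most $320K^{3/4}\sqrt{T-s}$ from a point $z\in Z_s$, then
\begin{align*}
H_{s',s}f_{s'}(y)\ge h^{-1}\exp(-C_0K^{5/2}).
\end{align*}
\end{lem}

\begin{proof}
On $[s',s]$ we have $f\le1/h$, and hence $\heat f\le f/h$. The function $w:=hH_{s',t}f_{s'}$
therefore takes values in $[0,1]$, and
\begin{align*}
w(z,s)\ge\exp(-1)\,hf(z,s)\ge\frac1{48K}.
\end{align*}
Passing to $(w+\varepsilon)/(1+\varepsilon)$ and letting $\varepsilon\to0$ at the end, we may
assume that $w>0$. Put $\chi(t):=h\big(1-\exp(\frac{s'-t}h)\big)$, so that $\chi'+\chi/h=1$.
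By \eqref{bochner},
\begin{align*}
\heat\Big(\chi\frac{|\nabla w|^2}w-w\log\frac1w\Big)
\le\Big(\chi'+\frac\chi h-1\Big)\frac{|\nabla w|^2}w=0 .
\end{align*}
The function in brackets on the left is non-positive at time $s'$, hence also at time $s$.
Since $\chi(s)\ge h/3$, it follows that $\sqrt{\log(1/w_s)}$ is $h^{-1/2}$-Lipschitz. Thus
\begin{align*}
\sqrt{\log(1/w(y,s))}\le\sqrt{\log(48K)}+320K^{5/4}\le322K^{5/4}.
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{quant}]
Suppose that $f(x,t_1)>2^nK/T$ for some $x\in X$ and some integer $n\ge1$. For $0\le j\le n$,
put $s_j=T-2^{-j}T$ and $h_j=(T-s_j)/K$. By \eqref{K} we have $s_j<t_1$, and Lemma
\ref{pseudo} applies with $s=s_j$. By Markov's inequality, the probability measure which
represents $u\mapsto H_{s_j,t_1}u(x)$ gives mass at least $\frac12$ to the points within
distance $320K^{3/4}\sqrt{T-s_j}$ of $Z_{s_j}$. For $j\ge1$ and
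$s'\in[s_j-h_j,s_j-\frac12h_j]\subseteq[s_{j-1},s_j)$, Lemma \ref{harnack} now gives
\begin{align*}
H_{s',t_1}f_{s'}(x)=H_{s_j,t_1}\big(H_{s',s_j}f_{s'}\big)(x)
\ge\frac1{2h_j}\exp(-C_0K^{5/2}).
\end{align*}
Integrating over these $n$ disjoint intervals and using \eqref{system}, we find
$n\le4B\exp(C_0K^{5/2})$. The supposition is therefore false for the smallest integer $n$
exceeding this number, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{typeI}]
By Theorem A and \eqref{evolE}, $\heat E\le-\frac1{16}E^2+C\Theta E$ with $C=C(\Lambda)$. Hence
$\tilde E:=E\exp(-C\int_0^t\gamma)$ satisfies
\begin{align*}
\heat\tilde E\le\tilde E\Big(\frac{Cc\,\lambda(t)}{T-t}-\frac{\tilde E}{16}\Big).
\end{align*}
As $\lambda(t)/(T-t)$ is increasing, the maximum principle bounds $\tilde E(\cdot,t)$ by the
larger of $\max E_0$ and $16Cc\,\lambda(t)/(T-t)$. Since $\gamma$ is integrable, we get
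$f\le C_2\lambda(t)/(T-t)$ for some constant $C_2\ge1$.

For $t_1<T$, apply Proposition \ref{quant} with $K=C_2\lambda(t_1)$. As $t_1\to T$, we have
$K^{5/2}=o(\log\log\frac1{T-t_1})$, and so eventually
$\exp(C_0K^{5/2})\le(\log\frac1{T-t_1})^{1/2}$. The proposition then shows that
$(T-t_1)\max f_{t_1}\to0$. In particular, \eqref{K} holds with a constant $K$ which is
independent of $t_1$. A second application of Proposition \ref{quant} shows that $f$ is
bounded on $X\times[0,T)$. So is $\Theta\le3E$, and Theorem \ref{FY} applies.
\end{proof}

\section{Bounded triples}

In this section we prove Theorem C. Assume that $T<\infty$ and that the $\omega_i(t)$ are
uniformly bounded. By \eqref{metric} and $\mu_t\ge\mu_0$ we have $g_t\le Cg_0$. Using
$\mu_t\ge\mu_0$ once more gives $g_t\ge C^{-1}g_0$. Hence there is $r_0\in(0,\sqrt{T/2})$ such
that each $x_0\in X$ is the centre of a coordinate ball $B_{r_0}$ on which all $g_t$ are
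uniformly equivalent to the Euclidean metric, with a constant independent of $x_0$. From now
on, constants $C$ and $c$ may depend on this constant and on $\Lambda$. For $t_0\in[T/2,T)$ and
$r\le r_0$ we write
\begin{align*}
\mathcal C_r:=B_r\times[t_0-r^2,t_0].
\end{align*}

We first show that $Q$ is nearly constant on small cylinders. The scheme is familiar from the
regularity theory of bounded solutions to systems with quadratic growth \cite{Ca,GS}, and the
tools are those of De Giorgi and Moser \cite{LSU,Mo}. The additional difficulty is that
$\partial_t\mu$ is not bounded. It is absorbed by the strict inequality in \eqref{Phiprop}.
We will repeatedly use that
\begin{align}\label{parts}
\frac d{dt}\int\zeta F\mu=\int\Big(\zeta\,\heat F+\tfrac13\Theta\,\zeta F
+F\partial_t\zeta-\langle\nabla\zeta,\nabla F\rangle\Big)\mu
\end{align}
for cut-off functions $\zeta$.

\begin{lem}\label{sup}
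Let $t'\in[t_0-r^2,t_0)$ and $k\ge0$, and let $\Psi\ge0$ be smooth with $\heat\Psi\le-\Psi E$ on
$B_r\times[t',t_0]$. If $t'>t_0-r^2$, assume that $\Psi\le k$ on $B_r\times\{t'\}$, and extend
$(\Psi-k)_+$ by zero to earlier times. Then
\begin{align*}
\sup_{\mathcal C_{r/2}}(\Psi-k)_+^2\le Cr^{-6}\iint_{\mathcal C_r}(\Psi-k)_+^2\,dx\,dt .
\end{align*}
\end{lem}

\begin{proof}
For $l\ge k$ put $\psi=(\Psi-l)_+$. Since $\psi\le\Psi$ and $\Theta\le3E$, we have
$2\psi\,\heat\Psi+\frac13\Theta\psi^2\le0$. Thus \eqref{parts} with $F=\psi^2$ and
$\zeta=\eta^2$ gives
\begin{align*}
\frac d{dt}\int\eta^2\psi^2\mu+\int\eta^2|\nabla\psi|^2\mu
\le\int\psi^2\big(4|\nabla\eta|^2+2\eta|\partial_t\eta|\big)\mu .
\end{align*}
Take $\eta$ to vanish near the parabolic boundary of $\mathcal C_r$, integrate in time, and pass
to the Euclidean metric. The result is the standard energy inequality for all levels $l\ge k$.
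De Giorgi's iteration, which uses only this inequality and the Sobolev inequality, yields the
estimate; see \cite[Chapter II, \S6]{LSU}.
\end{proof}

\begin{lem}\label{dichotomy}
For each $\kappa\in(0,\frac14]$ there is $\delta>0$, independent of $x_0$, $t_0$ and
$r\le r_0$, such that at least one of the following holds.
\begin{enumerate}
\item[1.)] $\sup_{\mathcal C_{r\sqrt\kappa/2}}\Phi_I\le\sup_{\mathcal C_r}\Phi_I-\delta/2$.
\item[2.)] There is $Q_0\in\mathcal P$ with $Q_0\le\Lambda I$ such that
$\Phi_{Q_0}\le1+C\kappa^{1/8}$ on $\mathcal C_{r/4}$.
\end{enumerate}
\end{lem}

\begin{proof}
After rescaling and translating, $r=1$ and $t_0=0$. Put $M=\sup_{\mathcal C_1}\Phi_I$ and
$D=M-\Phi_I$. Then $0\le D\le C$ and $\heat D\ge E$ on $\mathcal C_1$. Fix a radially
non-increasing cut-off function $\eta$, supported in $B_1$ and equal to $1$ on $B_{3/4}$.
\medskip

\textit{Case 1: there is $t_*\in[-1,-\kappa]$ with
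$\int_{\{D\ge\kappa\}}\eta^2\mu_{t_*}\ge\kappa$.}
Let $L\ge1$ be large, depending on $\kappa$, and put
\begin{align*}
\delta=\kappa\exp(-L),\qquad w=\Big(\log\frac\kappa{D+\delta}\Big)_+\in[0,L].
\end{align*}
Where $w>0$, we have $\heat w\le-\frac E{D+\delta}-|\nabla w|^2$ and $w(D+\delta)\le\kappa\le1$.
As $w$ is a convex function of $D$, it follows that
$\heat w+\frac13\Theta w\le-|\nabla w|^2$ in the weak sense. By \eqref{parts},
\begin{align*}
\frac d{dt}\int\eta^2w\,\mu+\frac12\int\eta^2|\nabla w|^2\mu\le C .
\end{align*}
Let $m(t)=\int\eta^2\mu_t$. This function is bounded, and non-decreasing by \eqref{evolmu}.
Since $w=0$ on $\{D\ge\kappa\}$, we obtain for $t\in[t_*,0]$
\begin{align*}
\int\eta^2w\,\mu_t+\frac12\int_{t_*}^t\!\int\eta^2|\nabla w|^2\mu
\le L\big(m(t)-\kappa\big)+C .
\end{align*}
For large $L$, the mean $\bar w(t)$ of $w$ with respect to $\eta^2\mu_t$ is therefore at most
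$L-2c\kappa L$, for some $c>0$. The Poincar\'e inequality with weight $\eta^2$
\cite[Lemma 3]{Mo} gives
\begin{align*}
\int_{t_*}^0\!\int\eta^2(w-\bar w)^2\mu\le C\int_{t_*}^0\!\int\eta^2|\nabla w|^2\mu\le CL .
\end{align*}
On $\{D\le\delta\}$ we have $w\ge L-\log2$, and so $w-\bar w\ge c\kappa L$ for large $L$. Hence
$\{D\le\delta\}\cap\mathcal C_{\sqrt\kappa}$ has measure at most $C/(\kappa^2L)$. Lemma
\ref{sup} with $\Psi=\Phi_I$ and $k=M-\delta$ now shows that
\begin{align*}
\sup_{\mathcal C_{\sqrt\kappa/2}}(\delta-D)_+^2\le\frac{C\delta^2}{\kappa^5L}
\le\frac{\delta^2}4
\end{align*}
for large $L$. This is 1.).
\medskip

\textit{Case 2: there is no such time.}
Put $F=\sqrt{D+\kappa}$. Then $\int\eta^2F\mu_t\le C\sqrt\kappa$ for all $t\in[-1,-\kappa]$,
and $\heat F\ge\frac E{2F}+\frac{|\nabla F|^2}F$. By \eqref{parts} with $\zeta=\eta^4$,
\begin{align*}
\frac d{dt}\int\eta^4F\mu\ge\int\eta^4\frac E{2F}\,\mu-4\int\eta^2|\nabla\eta|^2F\mu .
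\end{align*}
Since $F\le C$, integration yields
\begin{align}\label{smallE}
\int_{-1}^{-\kappa}\!\int_{B_{3/4}}E\,\mu\le C\sqrt\kappa .
\end{align}
Choose $t_*\in[-1,-\frac12]$ with $\int_{B_{3/4}}E\,\mu_{t_*}\le C\sqrt\kappa$. By the
Poincar\'e inequality, some value $Q_0$ of $Q(\cdot,t_*)$ satisfies
$\int_{B_{3/4}}|Q-Q_0|^2\mu_{t_*}\le C\sqrt\kappa$. Let $\Phi=\Phi_{Q_0}$, and let $\zeta$ be
a cut-off function supported in $B_{3/4}$ and equal to $1$ on $B_{1/2}$. By \eqref{Phiprop}
and \eqref{parts},
\begin{align*}
\int\zeta(\Phi-1)\mu_{t_*}\le C\kappa^{1/4},\qquad
\frac d{dt}\int\zeta(\Phi-1)\mu\le C\int_{B_{3/4}}\sqrt E\,\mu .
\end{align*}
In view of \eqref{smallE}, $\int_{B_{1/2}}(\Phi-1)\mu_t\le C\kappa^{1/4}$ for all
$t\in[t_*,-\kappa]$. As $\Phi$ is bounded, it follows that
$\iint_{\mathcal C_{1/2}}(\Phi-1)^2\le C\kappa^{1/4}$. Lemma \ref{sup} with $k=1$ gives 2.).
\end{proof}

\begin{proof}[Proof of Theorem C]
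Let $\varepsilon>0$, and choose $\kappa$ in Lemma \ref{dichotomy} with
$C\kappa^{1/8}\le\varepsilon$. Apply the lemma with the radii $r_0(\sqrt\kappa/2)^j$,
$j=0,1,\dots$. Since $1\le\Phi_I\le C$, the first alternative can hold for at most $2C/\delta$
of them. Hence there is $r_1>0$ such that for each $(x_0,t_0)\in X\times[T/2,T)$ there is a
matrix $Q_0$ with $\Phi_{Q_0}\le1+\varepsilon$ on $\mathcal C_{r_1}$.

Let $0<h<r_1^2$. For $t\in[t_0-h,t_0]$ put
\begin{align*}
U:=\int_{t_0-h}^tH_{s,t}E_s\,ds,\qquad\Psi:=\exp(2\Phi_{Q_0}+U).
\end{align*}
Then $\heat U=E$, and so $\heat\Psi\le-\Psi E$. Moreover, $\Psi\le C$ by \eqref{kato}, and
$\Psi\le\exp(2+2\varepsilon)$ on $B_{r_1}\times\{t_0-h\}$. Lemma \ref{sup} gives
$\Psi(x_0,t_0)\le\exp(2+2\varepsilon)+C\sqrt h/r_1$. Since $\Phi_{Q_0}\ge1$, this implies
\begin{align*}
U(x_0,t_0)\le2\varepsilon+C\sqrt h/r_1 .
\end{align*}
Let $f=C_1E$ be as in \eqref{system}. Choosing first $\varepsilon$ and then $h$ small, we
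arrange that
\begin{align*}
\int_{t-h}^tH_{s,t}f_s\,ds\le\tfrac12\qquad\text{on }X\text{ for all }t\in[T/2,T).
\end{align*}

Let $M(t)$ be the maximum of $f$ on $X\times[0,t]$. From $\heat f\le f^2$ and Duhamel's
formula we get, for $t\ge T/2$,
\begin{align*}
f_t\le H_{t-h,t}f_{t-h}+\int_{t-h}^tH_{s,t}(f_s^2)\,ds\le M(t-h)+\tfrac12M(t).
\end{align*}
As $M$ is non-decreasing, it follows that $M(t)\le\max\{M(T/2),2M(t-h)\}$. Iterating this
finitely many times shows that $f$ is bounded on $X\times[0,T)$. Thus $\Theta\le3E$ is bounded,
and the flow extends by Theorem \ref{FY}.
\end{proof}

\end{document}
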